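\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Asymptotic Formula for Entropy Rate
around a Weak Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a short proof of the Han--Marcus expansion of the entropy rate of a
hidden Markov chain around a weak Black Hole, by bounding the gap between
Birch's bounds with $2\times2$ determinants. The proof lowers the required
conditioning length from $6k+6$ to the optimal value $2k+2$. We also correct
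the count of derivatives of the transition matrix on which the coefficients
depend.
\end{abstract}

\section{Introduction}

Let $Y=\{Y_n:n\in\mathbb{Z}\}$ be a stationary Markov chain on
$\{1,\dots,B\}$ with transition matrix $\Delta$, and let $\Phi$ map its
states to a finite alphabet $\mathcal{A}$. The process $Z_n=\Phi(Y_n)$ is a
{\em hidden Markov chain}. With $Z_i^j=(Z_i,\dots,Z_j)$ and natural
logarithms, its {\em entropy rate} is
$$
H(Z)=\lim_{n\to\infty}H_n(Z),\qquad H_n(Z):=H(Z_0|Z_{-n}^{-1}).
$$
Blackwell~\cite{bl57} wrote $H(Z)$ as an integral that can seldom be
evaluated, and Birch~\cite{bi62} enclosed it between two conditional
entropies of finite blocks.

Much of the later work concerns families $\Delta(\eps)$ in which $\eps$ is a
small noise parameter. For a binary symmetric channel, Jacquet, Seroussi and
Szpankowski~\cite{jss04} computed the first order term of $H(Z)$, and Zuk,
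Domany, Kanter and Aizenman~\cite{zu06} showed that each Taylor coefficient of
$H_n(Z)$ is eventually constant in $n$. Han and Marcus~\cite{hm07} extended
this to the class of ``Black Holes''. When the input has a forbidden
transition, a term $\eps\log\eps$ appears, as Ordentlich and
Weissman~\cite{or04} found. The main theorem of Han and Marcus~\cite{hm08}
covers such cases: around any ``weak Black Hole'', $H(Z)$ has an expansion to
all orders in $\eps^j$ and $\eps^j\log\eps$.

The proof in~\cite{hm08} follows the Taylor coefficients of the conditional
law of the hidden state through the filtering recursion. Each step divides by
a probability that may vanish at $\eps=0$, and a long induction accounts for
the orders lost. The later treatment of memoryless channels in~\cite{hm10},
which also gives smoothness in the input parameters, separates typical from
atypical words and estimates the contraction of the same recursion. We know
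of no simpler proof in the literature.

The proof below needs neither the recursion nor a classification of words.
The gap between Birch's bounds is at most a sum of square roots of
$2\times2$ determinants of {\em joint} probabilities, and the Cauchy--Binet
formula shows that each determinant is $O(\eps^n)$. It then remains to expand
finitely many terms $-p\log p$. Measuring loss of memory by second exterior
powers is an established idea. Atar and Zeitouni~\cite{az97} used it for
filter stability, and Benoist, Fraas, Pautrat and Pellegrini~\cite{bf19} for
quantum trajectories. Closest to our use, Aragon\'es-Soria, {\AA}berg, Park
and Kastoryano~\cite{ar20} built on~\cite{bf19} to bound conditional mutual
information in matrix product states. Our contribution is the elementary
inequality~(\ref{sqrt}) and its application at a weak Black Hole.

Section~\ref{II} proves the expansion (Theorem~\ref{main}). One clause of the
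statement in~\cite{hm08}, which counts the derivatives of $\Delta$ entering
the coefficients, can fail when $\Delta(0)$ has several stationary vectors.
We prove it in a corrected form that improves the original count whenever
the stationary vector is unique (Remark~\ref{compare}). Section~\ref{III}
applies the theorem to channels and shows that both the conditioning length
and the corrected count are sharp.

\section{Asymptotic Formula for Entropy Rate}\label{II}

For $a\in\mathcal{A}$, let $\Delta_a$ be obtained from $\Delta$ by replacing
with zeros every column $j$ such that $\Phi(j)\neq a$. For a word
$w=w_1\cdots w_n$, put $\Delta_w=\Delta_{w_1}\cdots\Delta_{w_n}$. Let $\pi$ be
the distribution of $Y_0$, written as a row, $e_y$ the $y$-th unit row vector,
and $\one$ the column of ones. Then
\begin{equation}\label{prob}
\begin{aligned}
p(w)&:=P(Z_1^n=w)=\pi\Delta_w\one,\\
p(y,w)&:=P(Y_0=y,\ Z_1^n=w)=\pi_ye_y\Delta_w\one .
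\end{aligned}
\end{equation}

\begin{de}[\cite{hm08}]
The matrix $\Delta$ is a {\em weak Black Hole} if every $\Delta_a$ has rank at
most one. A family of stochastic matrices $\Delta(\eps)$, defined for small
$\eps\geq0$, is {\em normally parameterized} if it is analytic at $\eps=0$,
irreducible for $\eps>0$, and a weak Black Hole at $\eps=0$.
\end{de}

Fix such a family. For a nonzero analytic function $f(\eps)$, we write
$\ord f$ for its order of vanishing at $0$. Set
$$
K(\eps)=I-\Delta(\eps)+\one\one^T,\qquad s=\ord\det K(\eps).
$$
The following proposition is standard; its first assertion also appears
in~\cite{hm08}.

\begin{pr}\label{stationary}
The stationary vector $\pi(\eps)$ extends analytically to $\eps=0$. The
integer $s$ is finite, and $\pi^{(j)}(0)$ is a rational expression in the
entries of $\Delta^{(i)}(0)$, $i\leq j+s$. If $\Delta(0)$ has a unique
stationary vector, then $s=0$.
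\end{pr}

\begin{proof}
Whenever $\Delta$ has a unique stationary vector, in particular for $\eps>0$,
that vector spans the solutions of $v\Delta=v$, and $K$ is invertible. Indeed,
$vK=0$ gives $B\,v\one=vK\one=0$, hence $v\Delta=v$ with $v\one=0$, hence
$v=0$. Since $\pi K=\one^T$, we have $\pi=\one^T\adj K/\det K$ for $\eps>0$.
As $\pi$ is bounded, the numerator vanishes to order at least $s$. Cancel
$\eps^s$ and divide the two power series.
\end{proof}

By continuity $\pi(0)$ is stationary for $\Delta(0)$. As in~\cite{hm08}, the
chain at $\eps=0$ is the one with this stationary vector.

Birch's lower bound is $\tilde H_n(Z):=H(Z_0|Z_{-n}^{-1},Y_{-n-1})$. For
$m\geq n$, the Markov property and the fact that conditioning reduces entropy
give
$\tilde H_n(Z)=H(Z_0|Z_{-m}^{-1},Y_{-n-1})\leq H_m(Z)\leq H_n(Z)$.
Thus, for every $\eps\geq0$,
\begin{equation}\label{birch}
\tilde H_n(Z)\leq H(Z)\leq H_n(Z).
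\end{equation}

\begin{lem}\label{gap}
For each $n\geq1$ there is a constant $C_n$ such that, for all small
$\eps\geq0$,
$$
H_n(Z)-\tilde H_n(Z)\leq C_n\,\eps^{n/2}.
$$
\end{lem}

\begin{proof}
For a state $y$, a word $w\in\mathcal{A}^n$ and a symbol $a$, let
$$
D=D(y,w,a)=p(y,wa)\,p(w)-p(y,w)\,p(wa).
$$
Summing over the triples with $p(y,wa)>0$, we have
\begin{equation}\label{sqrt}
H_n(Z)-\tilde H_n(Z)
=\sum p(y,wa)\log\left(1+\frac{D}{p(y,w)\,p(wa)}\right)
\leq\sum\sqrt{|D|}.
\end{equation}
The inequality uses $p(y,wa)\leq\sqrt{p(y,w)\,p(wa)}$ and
$\log(1+t)\leq\sqrt{|t|}$; the latter holds because $\log(1+x^2)$ has
derivative at most $1$.

By (\ref{prob}), $D$ is the determinant of the $2\times2$ matrix
$$
\begin{bmatrix}p(y,wa)&p(y,w)\\ p(wa)&p(w)\end{bmatrix}
=\begin{bmatrix}\pi_ye_y\\ \pi\end{bmatrix}
\Delta_{w_1}\cdots\Delta_{w_n}
\begin{bmatrix}\Delta_a\one&\one\end{bmatrix}.
$$
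Write $\wedge^2M$ for the matrix of $2\times2$ minors of $M$, so that the
Cauchy--Binet formula reads $\wedge^2(MN)=(\wedge^2M)(\wedge^2N)$. Each
$\Delta_{w_i}(0)$ has rank at most one, so
$\wedge^2\Delta_{w_i}(\eps)=O(\eps)$. The two outer factors have entries in
$[0,1]$. Hence $D=O(\eps^n)$, and the lemma follows from (\ref{sqrt}).
\end{proof}

\begin{thm}\label{main}
Let $\Delta(\eps)$ be normally parameterized. There are real numbers
$f_j,g_j$ $(j\geq1)$ such that, for every $k\geq0$,
\begin{equation}\label{formula}
H(Z)=H(Z)|_{\eps=0}+\sum_{j=1}^{k+1}f_j\eps^j\log\eps
+\sum_{j=1}^{k}g_j\eps^j+O(\eps^{k+1}).
\end{equation}
Moreover:
\begin{enumerate}
\item For any $n>2j$, the numbers $f_j$ and $g_j$ are the coefficients of
$\eps^j\log\eps$ and $\eps^j$ in $H_n(Z)$. For any $n\geq2k+2$, both $H_n(Z)$
and $\tilde H_n(Z)$ have the expansion on the right of (\ref{formula}).
\item The numbers $f_j$ and $g_j$ are obtained by finitely many arithmetic
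operations and logarithms from the entries of $\Delta^{(i)}(0)$ and
$\pi^{(i)}(0)$, $i\leq j$, and hence from those of $\Delta^{(i)}(0)$,
$i\leq j+s$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{prob}) and Proposition~\ref{stationary}, each word probability
$p=p(w)$ is analytic at $0$. Discard the words for which it vanishes
identically. For the others, $p=\eps^du(\eps)$ with $d=\ord p$ and $u(0)>0$,
so
\begin{equation}\label{plogp}
-p\log p=-d\,p\log\eps-\eps^d\,u\log u .
\end{equation}
Here $d\,p$ is analytic and vanishes at $0$, while $-\eps^du\log u$ is
analytic and agrees with $-p\log p$ at $0$. Since
$H_n(Z)=H(Z_{-n}^0)-H(Z_{-n}^{-1})$ is a finite signed sum of terms
(\ref{plogp}), we get
$$
H_n(Z)=F_n(\eps)\log\eps+G_n(\eps)
$$
with $F_n,G_n$ analytic, $F_n(0)=0$ and $G_n(0)=H_n(Z)|_{\eps=0}$. By
(\ref{birch}) and Lemma~\ref{gap}, for $n\geq1$,
\begin{equation}\label{close}
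H(Z)=H_n(Z)+O(\eps^{n/2})=\tilde H_n(Z)+O(\eps^{n/2}).
\end{equation}
This includes $\eps=0$, so $G_n(0)=H(Z)|_{\eps=0}$.

If $m,n>2j$, then $H_m(Z)-H_n(Z)=o(\eps^j)$ by (\ref{close}). Hence the
coefficients of $\eps^j$ in $F_n$ and in $G_n$ are the same for all $n>2j$;
call them $f_j$ and $g_j$. Taking $n=2k+3$ in (\ref{close}) gives
(\ref{formula}), and a further use of (\ref{close}) completes part 1.

For part 2, write $p=\sum_ip_i\eps^i$. The coefficients of $\eps^j$ in $d\,p$
and in $\eps^du\log u$ vanish if $j<d$. Otherwise they are polynomials in
$p_d,\dots,p_j$, $1/p_d$ and $\log p_d$. By (\ref{prob}), $p_0,\dots,p_j$ are
polynomials in the entries of $\Delta^{(i)}(0)$ and $\pi^{(i)}(0)$, $i\leq j$.
Proposition~\ref{stationary} gives the last assertion.
\end{proof}

\begin{rem}\label{compare}
The theorem in~\cite{hm08} consists of (\ref{formula}) and two assertions
about $f_j,g_j$ for $j\leq k+1$. The first is that they can be computed from
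$H_{6k+6}(Z)$, which is contained in part 1. The second is that they are
elementary functions of $\Delta^{(i)}(0)$, $i\leq6k+6$. (There, as here, the
expression to be used depends on the orders of the word probabilities.)
Part 2 gives this for every family if the derivatives of $\pi$ are counted
among the data. Without them, it gives the assertion whenever $s\leq5k+5$; in
particular, $i\leq k+1$ suffices if $\Delta(0)$ has a unique stationary
vector. For unrestricted $s$ the assertion is false, and the bound $j+s$ that
replaces it cannot be lowered; see Example~\ref{slow}.
\end{rem}

\begin{rem}\label{blocks}
Suppose only that $\Delta_w(0)$ has rank at most one for all words $w$ of some
fixed length $m$. Grouping the factors into blocks of length $m$ gives
Lemma~\ref{gap} with exponent $\lfloor n/m\rfloor/2$. The theorem then holds
with $\lfloor n/m\rfloor$ in place of $n$ in the two conditions of part 1.
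\end{rem}

\section{Applications to Memoryless Channels and Sharpness}\label{III}

Let an irreducible Markov chain $X$ with transition matrix $\Pi$ be sent
through a memoryless channel whose transition probabilities $W_\eps(z|x)$ are
analytic in $\eps$. An i.i.d.\ channel state, if present, can be averaged into
$W_\eps$. Assume that $W_0(z(x)|x)=1$ for an injective map $x\mapsto z(x)$.
On the pairs $(x,z)$ for which $W_\eps(z|x)$ is not identically zero,
$Y=(X,Z)$ is a Markov chain with
$$
\Delta\bigl((x,z),(x',z')\bigr)=\Pi_{xx'}\,W_\eps(z'|x').
$$
It is irreducible for small $\eps>0$. At $\eps=0$ it has a single closed
class, and each $\Delta_a$ has at most one nonzero column. So
Theorem~\ref{main} applies with $s=0$. This covers the binary symmetric,
erasure and Gilbert--Elliott examples of~\cite{hm08}, and
Remark~\ref{blocks} extends it to inputs of higher order.

\begin{exmp}[A forbidden transition]
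Take the binary symmetric channel with crossover probability $\eps$, and
$$
\Pi=\begin{bmatrix}1-q&q\\1&0\end{bmatrix},\qquad 0<q<1.
$$
For $k=0$ it is enough to expand $H_2(Z)$. The output words of length two or
three whose probabilities vanish at $\eps=0$ are $11$, $110$, $011$ and $111$.
These probabilities are asymptotic to $\eps/(1+q)$ times $2q$, $q(2-q)$,
$q(2-q)$ and $q^2$, respectively. By (\ref{plogp}),
$$
f_1=\frac{2q-2q(2-q)-q^2}{1+q}=-\frac{q(2-q)}{1+q},
$$
which is the coefficient found in~\cite{or04}.
\end{exmp}

\begin{exmp}[The length $2k+2$ is optimal]
Let $\Phi(1)=\Phi(2)=a$, $\Phi(3)=b$ and
$$
\Delta(\eps)=\begin{bmatrix}0&1&0\\ \eps&0&1-\eps\\0&1&0\end{bmatrix},
\qquad \pi=\tfrac12(\eps,\,1,\,1-\eps).
$$
This family is normally parameterized. Once the symbol $b$ has occurred, the
output determines all later states. Hence $H(Z)=H(Z_0|Y_{-1})$, and only the
word $a^n$ contributes to
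$$
H_n(Z)-H(Z)=H(Z_0|Z_{-n}^{-1})-H(Z_0|Z_{-n}^{-1},Y_{-1}).
$$
For $n=2k+1$, this word comes from the paths $12\cdots21$ and $21\cdots12$,
of probabilities $\eps^{k+1}/2$ and $\eps^k/2$. The next symbol is $a$ with
probability $1$ after the first path and $\eps$ after the second. With $h$ the
binary entropy function, we obtain
$$
H_{2k+1}(Z)-H(Z)
=\frac{\eps^k}{2}\left[(1+\eps)\,h\!\left(\frac{2\eps}{1+\eps}\right)
-h(\eps)\right]\sim\frac12\,\eps^{k+1}\log\frac1\eps .
$$
Since $H_n(Z)$ is nonincreasing in $n$, no $H_n(Z)$ with $n<2k+2$ has the
expansion (\ref{formula}).
\end{exmp}

\begin{exmp}[Derivatives of order $j+s$ are needed]\label{slow}
Fix integers $1\leq j<N$ and a real number $t$, and put $c=1+t\eps^j$. Let
$\Phi$ be the identity on $\{1,2,3\}$ and
$$
\Delta(\eps)=\begin{bmatrix}
\frac12-\eps^N&\frac12&\eps^N\\ 1&0&0\\ c\,\eps^N&0&1-c\,\eps^N
\end{bmatrix},
\qquad \pi=\frac{(2c,\,c,\,2)}{3c+2}.
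$$
This family is normally parameterized, and $\det K=\frac32(3c+2)\eps^N$, so
$s=N$. As $Z=Y$ is a Markov chain,
$$
H(Z)=\frac{2c}{3c+2}\log2+O(\eps^N\log\eps),
\qquad\mbox{so}\qquad g_j=\frac{4t}{25}\log2 .
$$
Thus $g_j$ depends on $t$, whereas $\Delta^{(i)}(0)$ does not for any
$i<j+s$. For instance, when $j=k=1$ and $N=12$, the coefficient $g_1$ is not
determined by the derivatives $\Delta^{(i)}(0)$ with $i\leq6k+6$.
\end{exmp}

\end{document}
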